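# Bond Sum Rules Behind the Symmetry Transitions of Pressurized Silica Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** In simulations of silica glass, the atoms far from a given Si atom form alternating cubic and octahedral shells. This order has been attributed to packing and conjectured to be universal among network glasses. Here we derive exact sum rules that tie the underlying four-point correlation function to the partial structure factors. They follow from the bonding alone and hold out of equilibrium. For six-coordinated silica they give the cubic amplitude in closed form, with an explicit error bound in terms of the other harmonics. When these are small and Si and O oscillate in antiphase, cubes must occur at the maxima of $g_{\rm SiSi}(r)$ and octahedra at the minima. For four-coordinated silica the rules orient the tetrahedral shells and link the cubic amplitude to the bending of the Si–O–Si bridges. For amorphous silicon they give both amplitudes from $g(r)$ alone. We also prove, without any smallness assumption, that in monatomic networks the inversion-odd order, which carries the tetrahedral symmetry, decays no faster than the cubic order. The conjectured universality thus holds only in a modified form, which diffraction can test.

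---

The medium-range order of a glass can be displayed in three dimensions by averaging the atomic density in a frame attached to three bonded atoms [1,2]. Zhang, Xie and Kob applied this four-point function to silica at pressures up to 100 GPa [3]. At low pressure they found tetrahedral shells and, further out, octahedral ones. At high pressure they found cubes at the maxima of $g_{\rm SiSi}(r)$ and octahedra at the minima. They attributed the distant shells to efficient packing and conjectured the same order for SiO$_2$, GeO$_2$, Si and Ge. Zhang, Elliott, Wang and Kob have since found such shells in amorphous silicon [4]. They note that cubes and octahedra are interchanged relative to ambient silica, and tentatively ascribe this to a difference in flexibility.

These findings are numerical, and to our knowledge no theory gives the amplitude or the sign of the cubic order. Convolution approximations express many-body correlations through the structure factor [5], but they have no error control. For molecular liquids it has long been known that site–site structure factors are Bessel-weighted sums of orientational correlations [6]. Our first sum rule is the network form of that relation. A network obeys further rules, because its units share atoms and bonds. Here we derive them and solve for the harmonics that define the shells, with explicit remainders.

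## Results and Discussion

**Density field around a bond.** Consider a translation-invariant ensemble of centers A bonded to ligands B. For silica A = Si and B = O, and for silicon A = B. All bonds have length $d$, and atoms of one species have equal coordination numbers. The bond angles, the interactions and the thermal history are arbitrary.

Let $\rho_X(1+u)$ be the mean density of species X in the frame of Ref. [3], whose polar axis is an A–B bond. Here $\rho_X$ is the bulk density, and X = A unless stated otherwise. Let $\bar u(r,\mu)$ be the average of $u$ around the bond, with $\mu$ the cosine of the polar angle. We write $\langle\cdot\rangle$ for the mean over directions $\boldsymbol\Omega$, and $\|f\|^2=\langle|f|^2\rangle$.

We describe $\bar u$ by an angular *profile* $F(\mu)$, which can be of two kinds.

- The *Fourier profile* is $F=\int\bar u\,e^{-ik\boldsymbol\Omega\cdot\mathbf x}d^3x$, with self terms included. It requires only that $\bar u$ be integrable. We set $\kappa=k$.
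- The *tail profile* describes the damped oscillations fitted in Refs. [3,4]. It exists if, uniformly in $\mu$ and with $F$ continuous,

$$
r\,\bar u=\mathrm{Re}\big[F(\mu)e^{i\kappa r}\big]+o(e^{-r/\xi}),\qquad \kappa=q+i/\xi,\quad q>0. \tag{1}
$$

In both cases we expand

$$
F=\sum_l(-i)^l a_l\sqrt{2l+1}\,P_l(\mu). \tag{2}
$$

The $a_l$ are the amplitudes of the $m=0$ coefficients $\rho_l^0(r)$ of Ref. [3]. In particular $a_0=G_A$, where $G_Y$ is the amplitude of $g_{YX}-1$. For the Fourier profile, $G_Y=S_{YX}(k)/\sqrt{\rho_Y\rho_X}$ in terms of Ashcroft–Langreth structure factors. We take $G_A\ne0$, normalize to $a_0=1$, and define

$$\lambda=G_B/G_A,\qquad z=\kappa d,\qquad y=z/2 .$$

For regular coordination polyhedra, $a_3$ and $a_4$ determine the full three-dimensional harmonics of degrees 3 and 4 (Methods). A positive $l=4$ term peaks along the bonds and their opposites. It is therefore a cube around a tetrahedron and an octahedron around an octahedron. A negative term gives the dual shape. We name a shell after this term.

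Two measurable numbers collect the remaining harmonics. The first, $h$, is the root sum of squares of the $|a_l|$ with $l\ge6$, restricted to even $l$ for octahedra. The second, $\delta$, is the same sum over the degrees that a regular polyhedron forbids. These are $l=1,2,5$ for tetrahedra, and $l=2$ and all odd $l$ for octahedra.

**Three sum rules.** For a two-coordinated O atom, let $\mathbf s$ point from the midpoint of its Si neighbors to the atom. Let $p(r)$ be the mean, over O atoms and directions, of $\mathbf s\cdot\boldsymbol\Omega/d$ times the relative density of X at $r\boldsymbol\Omega$ from the atom. Its amplitude $D$ is defined by $DG_A=4\pi\int j_1(kr)p\,r^2dr$ in the Fourier case, and by $rp\simeq\mathrm{Re}[-iDG_Ae^{i\kappa r}]$ for a tail. Here $j_l$ are the spherical Bessel functions. Straight bridges have $D=0$.

**Theorem 1.** *Both kinds of profile satisfy*

$$
\sum_l\sqrt{2l+1}\,j_l(z)\,a_l=\lambda. \tag{3}
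$$

*If the ligands are two-coordinated, then also*

$$
\sum_l\sqrt{2l+1}\,j_l'(z)\,a_l=D. \tag{4}
$$

*If A = B, then $F(\mu)e^{iy\mu}$ is even in $\mu$, and*

$$
\sum_l\sqrt{2l+1}\,M_l\,a_l=\sum_l\sqrt{2l+1}\,N_l\,a_l=0, \tag{5}
$$

*where $M_l=j_l'(y)$ and $N_l=l(l+1)[\,yj_l'(y)-4j_l(y)]+2y^2j_l(y)$.*

Equation (3) also holds for mixed coordination, if each atom in the pair functions is weighted by the number of frames in which it is the origin or the polar ligand. For unequal bond lengths it holds with B replaced by the point at distance $d$ along each bond.

**Cubic order at high pressure.** At 50 GPa the Si–O bond length is 1.71 Å [7] and the principal diffraction peak lies near 3 Å$^{-1}$ [3], so that $qd\approx5.1$.

**Theorem 2.** *Let $5\le\mathrm{Re}\,z\le6$ and $0\le\mathrm{Im}\,z\le0.6$. With $h$ and $\delta$ defined as for octahedra,*

$$
\left|a_4-\frac{\lambda-j_0(z)}{3j_4(z)}\right|\le0.60\,h+1.74\,\delta. \tag{6}
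$$

*Suppose that the right-hand side is at most $|a_4|/2$, that $a_4\neq0$, and that $|\arg(j_0(z)-\lambda)|\le35^\circ$. Then a tail has cubes at all sufficiently distant maxima of $g_{AA}$, and octahedra at the minima. The condition on $\lambda$ holds for every real $\lambda\le-0.42$.*

The window admits all decay lengths above 2.9 Å. The extended-range oscillations of AB$_2$ glasses are largely chemical in nature [8], and a pure concentration wave has $\lambda=-1/2$. For this value and real $z$, the leading term of $a_4$ goes from $-0.55$ at $z=5$ to $-0.77$ at $z=6$. For regular octahedra, the root-mean-square cubic modulation is then 0.7 to 1.0 times the amplitude of $g_{\rm SiSi}-1$.

The mechanism is simple. A density wave crossing a unit along a cube diagonal meets all six ligands at a phase of $\pm qd/\sqrt3\approx\pm\pi$ from the center. These directions therefore supply the antiphase between Si and O.

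If the tail amplitudes factorize, as at a simple Ornstein–Zernike pole [9], then $\lambda$ is the same for X = O. For real $\lambda\le-0.42$, Theorem 2 then puts cubes of oxygen at the maxima of $g_{\rm SiO}$, which are the minima of $g_{\rm SiSi}$. This is the Si–O duality reported in Ref. [3].

Equation (6) also gives the field at finite distances, without assuming a tail. Restore the normalization $a_0=G_A$ and choose a bounded filter $\chi(k)$ supported in $5\le kd\le6$. The coefficient of $3P_4(\mu)$ in the filtered field is approximated by

$$
\frac1{2\pi^2}\int\chi(k)\,\frac{G_B(k)-j_0(kd)G_A(k)}{3j_4(kd)}\,j_4(kr)\,k^2dk . \tag{7}
$$

By Parseval's identity, the error obeys Eq. (6) with every term replaced by the $L^2(\mathbb R^3)$ norm of the corresponding filtered field. The cubic part of the four-point function can thus be estimated from measured partial structure factors.

**Tetrahedral order and bridge bending at low pressure.** At $P=0$ the outer maxima of $g_{\rm SiSi}$ are 2.2 Å apart [3]. With $d=1.61$ Å this gives $qd\approx4.5$. We take $z=4.5$, which describes the Fourier profile at the principal peak, or a tail in the limit of weak damping. Applying the Cauchy–Schwarz inequality to Eqs. (3) and (4) gives, with rounded coefficients,

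$$
|0.640\,a_3+0.479\,a_4-0.217-\lambda|\le0.12\,h+0.55\,\delta, \tag{8}
$$

$$
|0.193\,a_4+0.004\,a_3+0.001-D|\le0.13\,h+0.54\,\delta. \tag{9}
$$

At these pressures $l=3$ is the strongest harmonic [3]. If $\delta=0$ and $|a_4|^2+h^2\le|a_3|^2$, the $a_3$ term outweighs the other harmonics in Eq. (8). Then $\mathrm{Re}\,a_3<0$ for real $\lambda<-0.22$. By Eqs. (1) and (2), a shell parallel to the central tetrahedron occurs a quarter period *beyond* each maximum of $g_{\rm SiSi}$.

This sign can be checked. The seventh maximum extrapolates to 16.3 Å, so we expect a parallel tetrahedron at 16.9 Å and inverted ones at 15.8 and 18.0 Å. Figure S10 of Ref. [3] reports an alternating sequence that starts with the parallel nearest-neighbor shell. Its thirteenth member, which is again parallel, lies at 17 Å.

In Eq. (9) the terms with $l=0$ and $l=3$ almost vanish, because $j_0'$ and $j_3'$ both have a zero near 4.5. Up to the stated remainder, $a_4\approx5.2\,D$. Straight bridges would therefore leave almost no cubic harmonic at the principal peak. This gives a quantitative form to the role of flexibility proposed in Ref. [3]. The octahedra observed at the maxima correspond to $D<0$, meaning that the bridges bend so as to reinforce the oxygen wave.

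**Silicon and germanium.** In a monatomic network every bond can be read in both directions, and this determines both amplitudes.

**Theorem 3.** *Let A = B and $\Gamma=M_3N_4-M_4N_3\ne0$. Then*

$$
\begin{aligned}
\sqrt7\,a_3&=\Gamma^{-1}\sum_{l\ne3,4}\sqrt{2l+1}\,(M_4N_l-M_lN_4)\,a_l,\\
3\,a_4&=\Gamma^{-1}\sum_{l\ne3,4}\sqrt{2l+1}\,(M_lN_3-M_3N_l)\,a_l .
\end{aligned} \tag{10}
$$

The terms with $l=0$ depend only on $qd$ and $d/\xi$. For low-density amorphous silicon, $q=2.0$ Å$^{-1}$ and $\xi=4.5$ Å [4]. With $d=2.35$ Å we have $y=2.35+0.26i$, and

$$
\begin{aligned}
|a_3-(1.59-0.52i)|&\le0.15\,h+2.0\,\delta,\\
|a_4-(0.49+0.58i)|&\le0.40\,h+1.7\,\delta .
\end{aligned} \tag{11}
$$

If the second bound is at most $|a_4|/2$, then $|\arg a_4|<81^\circ$ and the maxima of $g(r)$ carry cubes, as observed [4]. For the angular spectra of Refs. [3,4], the leading terms predict an envelope ratio $S_\rho(3,r)/S_\rho(4,r)\approx1.7$. The sign of $a_4$ is not universal: for real $z$, its leading term changes sign between $qd=4.3$ and $4.4$.

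According to Eq. (11), the tetrahedral harmonic is still the stronger one at large distances. Its persistence, seen numerically for silica in Ref. [3], can be proved here without any hypothesis on $h$ or $\delta$. Let $\bar u_{\rm odd}$ and $F_{\rm odd}$ denote the parts that are odd under inversion. A field of cubic symmetry has no such part.

**Theorem 4.** *Let A = B, and let $\bar u\to0$ at infinity.*

*(i) If $\bar u_{\rm odd}=O(e^{-r/\xi_1})$, then $\bar u=O(e^{-r/\xi_2})$ for every $\xi_2>\xi_1$. In particular, this bounds $g-1$ and the $l=4$ term.*

*(ii) For $2\le qd\le3\pi/2$ and any damping,*

$$
\Big|a_4-\frac{9a_2}{4\sqrt5}\Big|\le\frac{3\sqrt7}{4}\|F_{\rm odd}\|,\qquad
\Big|a_0-\frac{2a_2}{\sqrt5}\Big|\le\sqrt3\,\|F_{\rm odd}\| . \tag{12}
$$

Part (i) needs neither a tail nor regular angles. Part (ii) covers silicon, where $qd=4.7$. When the forbidden amplitude $a_2$ is negligible, the odd part of the profile is at least half as strong as the cubic part. The cubic shells therefore accompany the tetrahedral order and cannot replace it.

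**Comparison of the four networks.** The table lists the reported shells and the sign of $a_4$ that the sum rules give. The derived signs rest on the remainder conditions stated above.

| Network | $\lambda$ | Sign of $\mathrm{Re}\,a_4$ | Observed at maxima | Basis |
|---|---|---|---|---|
| Silica, SiO$_6$ | $<0$ | $-$ | cube [3] | Theorem 2 |
| Silica, SiO$_4$ | $<0$ | that of $D$ | octahedron [3,4] | Eq. (9) |
| Low-density Si | 1 | $+$ | cube [4] | Eq. (11) |
| Very-high-density Si | 1 | $+$ | octahedron with a vertex on the bond axis [4] | $l=0,4$ terms of Eq. (3) |

The last row is only a consistency check, since that phase is strongly distorted. It uses the fact that $q=2.8$ Å$^{-1}$ and $d<2.85$ Å [4] keep $qd$ below the first zero of $j_4$, at 8.18.

## Conclusions

The polyhedral shells of a network glass obey exact relations with its pair correlations. To leading order in the remaining harmonics, packing enters the shells of compressed silica and of silicon only through $qd$, $d/\xi$ and $\lambda$. The law relating these numbers to the shells is universal. The assignment of cubes and octahedra is not, and monatomic networks undergo no transition to cubic symmetry at large distances.

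The sum rules, the error bounds and Theorem 4 are exact for networks with equal bond lengths. The conclusions about shapes also require $h$ and $\delta$ to be small. Reference [3] finds that $l=3$ and $l=4$ dominate, but we have not verified our inequalities on atomic configurations. For ambient silica we have reduced the sign of the cubic term to that of $D$ without deriving the latter. We do not explain the two maxima of $\xi(P)$.

## Methods

**Regular polyhedra.** The frames built from ordered pairs of non-collinear bonds form one orbit of the rotation group of the polyhedron. Hence $u$ is invariant under that group. For $l\le5$, the tetrahedral group has one invariant harmonic at each of $l=0,3,4$, and the octahedral group has one at each of $l=0,4$ [10]. The octahedral group also contains a rotation that reverses the bond, so all odd $a_l$ vanish.

Let $K_l$ be the mean of $P_l(\mathbf n\cdot\boldsymbol\Omega)$ over the bond directions $\mathbf n$. By the addition theorem, $\|K_l\|=Q_l/\sqrt{2l+1}$, where $Q_l$ is the Steinhardt parameter [11]. An invariant function has the same overlap with $K_l$ as with $P_l(\mu)$. For $l=3,4$, the degree-$l$ part of the full profile is therefore

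$$(-i)^l\,\frac{a_l}{Q_l}\,\frac{K_l}{\|K_l\|}.$$

For tetrahedra $Q_3^2=5/9$ and $Q_4^2=7/27$, and for octahedra $Q_4^2=7/12$. In cubic axes, $K_4$ equals $\sum_i\Omega_i^4-3/5$ times $-35/36$ for tetrahedra and times $35/24$ for octahedra. This gives the shapes stated above. For distorted units the same reading applies to the extent that the averaged field has the regular symmetry.

**Proof of Theorem 1.** The plane-wave expansion gives

$$
W(t)\equiv\langle Fe^{it\mu}\rangle=\sum_l\sqrt{2l+1}\,j_l(t)\,a_l .
$$

Since $F$ is square integrable, this series can be differentiated term by term.

Moving the origin by $b$ along the bond direction $\mathbf e$ multiplies the profile by $e^{i\kappa b\mu}$. For the Fourier profile this is the shift theorem. For a tail it follows from $|r\boldsymbol\Omega+b\mathbf e|=r+b\mu+O(1/r)$ and the continuity of $F$. The tail profile is unique because $q>0$.

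Every ligand has the same number of bonds, so an average over bonds is an average over ligands. The spherical mean of $\bar u$ about $d\mathbf e$ is therefore $g_{BX}-1$, including the self term. Its amplitude is $W(z)$, which proves Eq. (3).

The first moment $\langle\mu\,\bar u(r\boldsymbol\Omega+d\mathbf e)\rangle$ is an average over bonds of an expression linear in the bond direction. The two bonds that end on an O atom satisfy $\mathbf n+\mathbf n'=2\mathbf s/d$, so this moment equals $p(r)$. The first moment of the shifted profile is $\langle\mu Fe^{iz\mu}\rangle=-iW'(z)$. Comparison with the definition of $D$ gives Eq. (4).

If A = B, reversing all bonds maps the set of directed bonds onto itself. In cylindrical coordinates about the bond,

$$
\bar u(\varrho,\zeta)=\bar u(\varrho,d-\zeta). \tag{13}
$$

The profile about the midpoint, $Fe^{iy\mu}$, is thus even, and $W'(y)=W'''(y)=0$. Differentiating Bessel's equation gives $y^3j_l'''=(6-y^2)\,yj_l'+N_l$, and Eq. (5) follows. ∎

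**Proof of Theorem 2.** Solve Eq. (3) for $a_4$ and apply the Cauchy–Schwarz inequality to the two groups of remaining terms. The coefficients of $h$ and $\delta$ are the root sums of squares of $\sqrt{2l+1}\,|j_l/3j_4|$ over the respective degrees.

The zeros $z_{l,n}$ of $j_l$ are real, and [12]

$$r_l(z)\equiv \frac{j_{l+1}(z)}{j_l(z)}=\sum_n\frac{2z}{z_{l,n}^2-z^2},$$

where the sum runs over the positive zeros. This function has nonnegative Taylor coefficients. In our window $|z|\le6.03<z_{4,1}$. For $l\ge4$ it follows that $|r_l(z)|\le r_l(6.03)$ and $|r_l'(z)|\le r_l'(6.03)$.

The recurrence $r_l=z/(2l+3-zr_{l+1})$ gives, at $z=6.03$,

$$r_4,\dots,r_9=0.8147,\ 0.5968,\ 0.4803,\ 0.4054,\ 0.3523,\ 0.3123,$$

and $r_l<0.29$ thereafter. Hence $\sum_{l=6,8,\dots}(2l+1)|j_l/j_4|^2<3.24$, which gives the coefficient 0.60.

For the other group, Parseval's identity gives

$$\sum_l(2l+1)|j_l(z)|^2=\frac{\sinh(2\,\mathrm{Im}\,z)}{2\,\mathrm{Im}\,z}<1.258 .$$

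Because its zeros are real, $|j_4(z)|\ge j_4(\mathrm{Re}\,z)\ge j_4(5)>0.187$. The coefficient of $\delta$ is therefore at most $[1.258/(9\cdot0.187^2)-1]^{1/2}<1.74$. This proves Eq. (6).

To control the phase, put $\psi=j_4'/j_4=4/z-r_4$. On $[5,6]$ it decreases from $0.229$ to $-0.139$. From $r_4'=1-10r_4/z+r_4^2$ we get $r_4'(6.03)<0.32$, so $|\psi'|<0.48$ in the window. Integrating $\psi$ vertically from the real axis gives

$$|\arg j_4|\le0.23\cdot0.6+0.48\cdot0.6^2/2<0.225\ \text{rad}<13^\circ .$$

An error of at most $|a_4|/2$ changes the argument of $a_4$ by at most $30^\circ$. Thus $|\arg(-a_4)|\le35^\circ+13^\circ+30^\circ=78^\circ$.

At the distant maxima of $g_{AA}$, the phase of $G_Ae^{iqr}$ tends to $-\arg\kappa$, and $\arg\kappa<7^\circ$. The $l=4$ term there is a positive multiple of $\mathrm{Re}(a_4e^{-i\arg\kappa})$, which is negative. At the minima its sign is reversed.

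Finally, $|j_0(z)|\le\cosh(0.6)/5<0.42\sin35^\circ$, which proves the last assertion. ∎

**Proof of Theorem 3 and numerical coefficients.** Equation (10) is Cramer's rule applied to Eq. (5). At $y=2.35+0.26i$, the power series of the $j_l$ give the following moduli for the coefficient of $a_l$.

| $l$ | 1 | 2 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|
| in $a_3$ | 1.00 | 1.61 | 0.23 | 0.135 | 0.048 | 0.012 | 0.003 |
| in $a_4$ | 0.91 | 1.04 | 0.82 | 0.371 | 0.119 | 0.030 | 0.006 |

Later coefficients decrease faster than geometrically. The Cauchy–Schwarz inequality gives Eq. (11). The leading term of $a_4$ has argument $50^\circ$ and $\arg\kappa=6.3^\circ$, so the phase argument above gives cubes at the maxima. ∎

Equations (8) and (9) use, at $z=4.5$ and for $l=0,\dots,8$,

$$
\begin{aligned}
\sqrt{2l+1}\,j_l&=-0.217,\ -0.002,\ 0.484,\ 0.640,\ 0.479,\ 0.258,\ 0.110,\ 0.039,\ 0.012,\\
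\sqrt{2l+1}\,j_l'&=0.001,\ -0.375,\ -0.326,\ 0.004,\ 0.193,\ 0.186,\ 0.110,\ 0.049,\ 0.018 .
\end{aligned}
$$

The full sums of squares are $1$ and $1/3$, which bounds the omitted terms.

**Proof of Theorem 4.** Equation (13) gives

$$\bar u(\varrho,\zeta+d)=\bar u(\varrho,-\zeta)=\bar u(\varrho,\zeta)-2\bar u_{\rm odd}(\varrho,\zeta).$$

Iterating and using $\bar u\to0$, we obtain for $\zeta\ge0$

$$
\bar u(\varrho,\zeta)=2\sum_{m\ge0}\bar u_{\rm odd}(\varrho,\zeta+md).
$$

The $m$th point lies at a distance of at least $\max(r,md)$ from the origin. Its term is therefore bounded by a constant times $e^{-r/\xi_2}e^{-md(1/\xi_1-1/\xi_2)}$, which is summable. For $\zeta<0$, Eq. (13) maps the point to a more distant one with $\zeta>0$. This proves (i).

Since $Fe^{iy\mu}$ is even, $F_{\rm even}=i\cot(y\mu)F_{\rm odd}$. Write $y\mu=\alpha+i\beta$ for $0<\mu\le1$, so that

$$|\cot y\mu|^2=\frac{\cos^2\alpha+\sinh^2\beta}{\sin^2\alpha+\sinh^2\beta}.$$

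This is at most 1 for $\pi/4\le\alpha\le3\pi/4$, and at most $1/\alpha^2$ for smaller $\alpha$. Hence $|\mu\cot y\mu|\le1$ when $1\le\mathrm{Re}\,y\le3\pi/4$.

For every odd function $f$ it follows that $|\langle F\mu f\rangle|\le\|f\|\,\|F_{\rm odd}\|$. Take $f=P_3$, for which $\mu f=(4P_4+3P_2)/7$, and then $f=3\mu$, for which $\mu f=1+2P_2$. These choices give the two inequalities of Eq. (12). ∎

## Data Availability

No simulations or experiments were performed. All numbers are quoted from the cited works, are standard bond lengths, or follow from the formulas above.
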